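\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\Nm}{\mathcal N}
\newcommand{\p}{\mathfrak p}
\newcommand{\f}{\mathfrak f}
\newcommand{\one}{\mathbf 1}
\newcommand{\IQ}{\mathbb A_{\Q}^{\times}}
\newcommand{\GRH}{\mathsf{GRH}}
\newcommand{\LIP}{\mathsf{LI}^+}
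\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\textbf{Extremal Chebyshev biases and central zeros\\ in quaternion Galois groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under the Riemann and linear independence hypotheses for Artin $L$-functions, we give an asymptotic formula for the density of every Chebotarev race in every dihedral or generalized quaternion extension of $\Q$ of $2$-power degree, tame or wild. This closes the gaps in the bounds of Bailleul, and it reveals an extreme bias between elements of order $8$ which is due to central zeros alone. We then determine how biased a race can be. Over all Galois extensions of $\Q$ of degree at most $N$, whatever the group, the smallest density is $\exp(-(\frac1{16}+o(1))N/\log N)$. Central zeros can take a race from asymptotically fair to this extreme.
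\end{abstract}

\subsection*{Introduction}

Chebyshev noticed in 1853 that the primes congruent to $3$ mod $4$ tend to outnumber those congruent to $1$ mod $4$. Rubinstein and Sarnak \cite{RS} measured such biases by logarithmic densities, assuming the Riemann hypothesis and the linear independence of the zeros, and Fiorilli and Martin \cite{FM} found the asymptotic expansion of these densities for large moduli. Ng \cite{Ng} carried the theory over to Frobenius classes in Galois extensions. There an Artin $L$-function may vanish at $1/2$, and such a zero shifts the mean of the race.

Densities close to $0$ or $1$ were obtained by Fiorilli \cite{Fio} for unions of residue classes, and by Fiorilli and Jouve \cite{FJ1} in number fields. Their large deviation bounds have unspecified constants in the exponent. The Gaussian approximations of \cite{FJ1} and of Bailleul and Hayani \cite{BH} have additive error terms, so they do not give the size of very small densities. For counts weighted by $p^{-1/2}$, the effect of central zeros is studied by Aoki and Koyama \cite{AK}.

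Our starting point is the paper \cite{Bai} of Bailleul. Under the hypotheses $\GRH$ and $\LIP$ recalled below, he constructs two families of tamely ramified fields with generalized quaternion group of order $2^n$, one with central zeros and one without, in which the race between $1$ and $-1$ is extremely biased in opposite directions. The density $\delta$ of the losing side satisfies
\begin{equation}\label{old}
c_1\exp(-c_22^n)<\delta<\exp(-c_32^n/n)
\end{equation}
by \cite[Theorem C]{Bai}. For some other races his lower bound is $c_1\exp(-c_232^n)$, for the moderately biased ones he obtains $|\delta-\frac12|\ll2^{-n/3}$, and several races are left undecided.

Under the same hypotheses, we replace all these bounds by an asymptotic formula which holds for all dihedral and quaternion fields. It shows that the upper bound in \eqref{old} has the true order. We also prove that no Galois extension of $\Q$ of the same degree, with any group, does better, and we find the optimal constant in this last statement.

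\subsubsection*{Outline of the paper}

Section \ref{S1} contains the statements and the probabilistic model. In Section \ref{S2} we pass from moments to densities. In Section \ref{S3} we show that few real characters of a Galois group have small conductor, which is the main step towards the optimal bound. Section \ref{S4} treats dihedral and quaternion fields. In Section \ref{S5} we construct the fields and the extremal races.

\section{Chebotarev races and central zeros}\label{S1}

\subsection{Notations and main results}

Let $L/K$ be a Galois extension of number fields. For a conjugacy class $C$ of its group, let $\pi(T,C,L/K)$ count the unramified primes of $K$ of norm at most $T$ with Frobenius class $C$. For $C\neq C'$, we write $\delta(L/K,C,C')$ for the logarithmic density of the set of $T$ with
\[
\pi(T,C,L/K)/|C|>\pi(T,C',L/K)/|C'|.
\]
From now on $L/\Q$ is Galois with group $G$ of order $N$. The class of $g\in G$ is $C_g$, and its centralizer is $Z_G(g)$. The Artin conductor and the root number of a character $\chi$ are $A(\chi)$ and $W(\chi)$. We let $\Phi$ be the standard normal distribution function. Implied constants are absolute unless we say otherwise.

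For $n\geq3$ and $M=2^{n-1}$, the dihedral and quaternion groups of order $N=2^n$ are
\begin{align*}
D_{2^{n-1}}&=\langle x,y\mid x^M=1,\ yxy^{-1}=x^{-1},\ y^2=1\rangle,\\
\HH_{2^n}&=\langle x,y\mid x^M=1,\ yxy^{-1}=x^{-1},\ y^2=x^{M/2}\rangle.
\end{align*}
In both we write $-1=x^{M/2}$. We call $L$ a dihedral or a quaternion field if $G$ is one of these groups. The faithful irreducible characters of $G$ then share a conductor, denoted by $A$. If $L$ is a quaternion field, we let $w$ be the average of their root numbers. We will see that $w\in\{1,0,-1\}$, and that $w=0$ exactly when $A$ is not a square, which requires wild ramification. If $L$ is dihedral, we set $w=-1$ by convention.

\begin{main}\label{A}
Assume $\GRH$ and $\LIP$. Let $L$ be any dihedral or quaternion field of degree $N=2^n$, and put
\[
\beta=\sqrt{\frac{N}{8\log A}},\qquad \eta=\frac{\log\log A}{\log A}.
\]
\begin{itemize}
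\item[i)] We have $\delta(L/\Q,C_1,C_{-1})=\Phi\big(w\beta(1+O(\eta))\big)$.
\item[ii)] If $n\geq4$, the two classes $C^+,C^-$ of elements of order $8$ can be labelled so that $\delta(L/\Q,C^+,C^-)=\Phi\big((1-w^2)\beta(1+O(\eta))\big)$.
\item[iii)] Unconditionally, $A\geq N^{2-o(1)}$ as $n\to\infty$.
\end{itemize}
\end{main}

Theorem \ref{All} gives a formula of this kind for every race. Since the error is inside $\Phi$, the formula is meaningful in all regimes. If $\beta\to0$, then $\delta(L/\Q,C_1,C_{-1})-\frac12\sim w\beta/\sqrt{2\pi}$, which makes \cite[Theorem A]{Bai} precise. If $\beta\to\infty$ and $w\neq0$, the losing side has density $\exp(-(1+o(1))N/(16\log A))$.

The case $w=0$ does not arise in \cite{Bai}. There the race between $1$ and $-1$ is exactly fair, and the bias moves to $C^+$ and $C^-$. These classes are exchanged by an automorphism of $G$, so counting square roots cannot distinguish them. The bias comes from central zeros alone.

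\begin{main}\label{B}
Assume $\GRH$ and $\LIP$. For each $w\in\{1,0,-1\}$ there is a family $(\mathcal Q_n^w)_{n\geq5}$ of quaternion fields of degree $N=2^n$ with invariant $w$ and $A\leq N^{8+o(1)}$, tamely ramified if $w\neq0$. Each of
\[
\delta(\mathcal Q_n^{1}/\Q,C_{-1},C_1),\qquad\delta(\mathcal Q_n^{-1}/\Q,C_1,C_{-1}),\qquad\delta(\mathcal Q_n^{0}/\Q,C^-,C^+)
\]
equals $\exp(-c_nN/\log N)$ with $\frac1{128}-o(1)\leq c_n\leq\frac1{32}+o(1)$.
\end{main}

Corollary \ref{Tri} gives the order of the bias of every race in these families and in those of \cite{Bai}. Next we let the group be arbitrary.

\begin{main}\label{Cc}
Assume $\GRH$ and $\LIP$ for all Galois extensions of $\Q$. As $N\to\infty$,
\[
\inf\delta(L/\Q,C,C')=\exp\left(-\Big(\frac1{16}+o(1)\Big)\frac N{\log N}\right),
\]
where the infimum is over all Galois extensions $L/\Q$ of degree at most $N$ and all pairs of distinct conjugacy classes. For $N=2^n$, a race in a dihedral field has a density of this size.
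\end{main}

The base field matters here, since relative extensions can have races of density $0$ \cite{FJ2}. Our fourth result is an optimal form of the contrast between a moderate and an extreme bias in \cite[Theorem C iv)]{Bai}.

\begin{main}\label{D}
Assume $\GRH$ and $\LIP$. For every large prime $q$ there are Galois extensions $L_q^+$ and $L_q^-$ of $\Q$ with the same group $G_q$, of order $N\to\infty$, and an element $y\in G_q$ such that the following hold.
\begin{itemize}
\item[i)] Every symplectic irreducible character of $\Gal(L_q^\pm/\Q)$ has root number $\pm1$.
\item[ii)] $\delta(L_q^+/\Q,C_1,C_y)=\frac12-N^{-1/2+o(1)}$.
\item[iii)] $\delta(L_q^-/\Q,C_1,C_y)=\exp\big(-(\frac1{16}+o(1))N/\log N\big)$.
\end{itemize}
\end{main}

The groups $G_q$ are generalized dicyclic: they are defined like $\HH_{2^n}$, with $\langle x\rangle$ replaced by an abelian group. Finally, the monotonicity in towers of \cite[Theorem D]{Bai}, proved there for $i\leq(1+\varepsilon)n/2$ and $j\geq(1+3\varepsilon)n/2$, holds for all $i<j$.

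\begin{main}\label{Ee}
Assume $\GRH$ and $\LIP$. Let $L$ be any dihedral or quaternion field of degree $2^n$, and let $K_i$ be the fixed field of $\langle x^{2^{n-i}},y\rangle$ for $3\leq i\leq n$. Then $\delta(L/K_i,C_1,C_{-1})$ is strictly decreasing in $i$ if $L$ is dihedral, and strictly increasing in $i$ if $L$ is quaternion.
\end{main}

Two questions remain open. We do not remove the hypotheses of \cite{Bai}. Also, for the groups $\HH_{2^n}$ themselves, Theorem \ref{B} determines the best constant for its three races only within a factor $4$. By Theorem \ref{A}, finding it amounts to finding the least conductor of a quaternion field with given $n$ and $w$.

\subsection{Conjectures}

We use two hypotheses on a Galois extension $L/\Q$, as in \cite{Bai}.

\medskip\noindent$\GRH$. \emph{For every $\chi\in\Irr(G)$, the non-trivial zeros of $L(s,\chi)$ have real part $\frac12$, and $L(s,\chi)$ is entire if $\chi\neq1$.}

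\medskip\noindent$\LIP$. \emph{The multiset of positive ordinates of the zeros of all the $L(s,\chi)$, $\chi\in\Irr(G)$, is linearly independent over $\Q$. Moreover $\ord_{s=1/2}L(s,\chi)$ equals $(1-W(\chi))/2$ if $\chi$ is symplectic, and $0$ otherwise.}

\medskip
We have included Artin's conjecture in $\GRH$. It is known for all the fields that we construct, since their irreducible characters are monomial. In Theorem \ref{B}, $\GRH$ is also used for the Kummer fields of Lemma \ref{Primes}.

\subsection{The probabilistic model}

To each zero $\rho=\frac12+i\gamma$ with $\gamma>0$ attach an angle $\theta_\gamma$, these angles being independent and uniform. Let
\[
Y_\chi=\sum_{\gamma>0}\frac{2\cos\theta_\gamma}{|\rho|},
\]
the sum being over the zeros of $L(s,\chi)$, and let $v_\chi$ be the variance of $Y_\chi$.

\begin{thm}[{\cite[Proposition 3.18, Lemma 3.20]{FJ1}}, see {\cite[\S1.4]{Bai}}]\label{Model}
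Assume $\GRH$ and $\LIP$. Let $H$ be a subgroup of $G$, and let $C,C'$ be classes of $H$ which are not conjugate in $G$. Then $\delta(L/L^H,C,C')=\PP(X>0)$, where
\begin{gather*}
X=\mu_H(C')-\mu_H(C)+\sum_{\chi\in\Irr(G)}|\chi(C')-\chi(C)|\,Y_\chi,\\
\mu_H(g)=\#\{h\in H: h^2=g\}+2\sum_{\chi\in\Irr(G)}\chi(g)\ord_{s=1/2}L(s,\chi).
\end{gather*}
\end{thm}

In \cite{Bai} the last sum is over $\Irr(H)$; the two forms agree by Frobenius reciprocity. We write $\mu=\mu_G$. The Frobenius--Schur formula and $\LIP$ give
\begin{equation}\label{mu}
\mu=\sum_{\chi\in\Irr(G)}\mu_\chi\chi,\qquad
\mu_\chi=\begin{cases}1&\text{if $\chi$ is orthogonal,}\\-W(\chi)&\text{if $\chi$ is symplectic,}\\0&\text{if $\chi$ is not real.}\end{cases}
\end{equation}
The sum over $\chi$ in $X$ is symmetric and has no atoms. Its support is $\R$, because $\sum1/|\rho|$ diverges. So these densities lie strictly between $0$ and $1$, and equal $\frac12$ exactly when the mean of $X$ is zero.

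\section{From moments to densities}\label{S2}

\subsection{Variances}

The following estimates are standard; compare \cite{FM} and \cite{FJ1}.

\begin{lem}\label{Var}
Assume $\GRH$ and $\LIP$. Let $\chi\neq1$ be a real irreducible character of degree $d$.
\begin{itemize}
\item[i)] $v_\chi\gg d+\log A(\chi)$.
\item[ii)] $v_\chi=\log A(\chi)+O_d(\log\log3A(\chi))$.
\item[iii)] There is an absolute constant $T_0$ such that $\sum_{0<\gamma\leq T_0}1/|\rho|\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
By the Riemann--von Mangoldt formula \cite[Theorem 5.8]{IK}, the number of zeros with $0<\gamma\leq T$ is $\gg T(\log A(\chi)+d\log T)$ once $T$ exceeds an absolute constant. This gives i) and iii). Since $\chi$ is real, $v_\chi=\sum_{\gamma\neq0}|\rho|^{-2}$. The Hadamard factorization \cite[Theorem 5.6]{IK} gives
\[
\sum_\rho|\rho|^{-2}=2\sum_\rho\Re\frac1\rho=\log A(\chi)+2\frac{L'}{L}(1,\chi)+O(d).
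\]
The central zero contributes at most $4$, and $\frac{L'}L(1,\chi)\ll_d\log\log3A(\chi)$ by \cite[Theorem 5.17]{IK}.
\end{proof}

\subsection{A Gaussian approximation valid in the tails}

The next two propositions use Cram\'er's method of exponential tilting \cite[Chapter VIII]{Pet}. We write $J_0,I_0,I_1$ for the usual Bessel functions.

\begin{prop}\label{Gauss}
Let $Y=\sum_kr_k\cos\theta_k$, where the $\theta_k$ are independent and uniform, $0\leq r_k\leq R$, and $V=\frac12\sum r_k^2$ is finite and positive. Let $m\in\R$ and $B=m/\sqrt V$.
\begin{itemize}
\item[i)] If $m\leq0$, then $\PP(m+Y>0)\leq e^{-B^2/2}$.
\item[ii)] If $\varepsilon=R(R+|m|)/V$ is small enough, then $\PP(m+Y>0)=\Phi\big(B(1+O(\varepsilon))\big)$.
\end{itemize}
\end{prop}

\begin{proof}
By scaling and symmetry we may take $V=1$ and $m=-b\leq0$. We must estimate $\PP(Y>b)$. Note that $\sum r_k^4\leq2R^2$. Put $\K(s)=\log\E e^{sY}=\sum\log I_0(r_ks)$. Since $I_0(u)\leq e^{u^2/4}$, we have $\K(s)\leq s^2/2$, and Markov's inequality with $s=b$ gives i).

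For ii), suppose first that $b\leq1$. The characteristic function of $Y$ is $g(t)=\prod J_0(r_kt)$. For $|t|\leq R^{-1/2}$ it equals $e^{-t^2/2}(1+O(R^2t^4))$. There is an absolute $c>0$ with $|J_0(u)|\leq(1+u^2)^{-c}$ on $\R$, because $J_0(u)=1-u^2/4+O(u^4)$, $|J_0(u)|<1$ for $u\neq0$, and $J_0(u)\ll|u|^{-1/2}$. By concavity, $\log(1+r_k^2t^2)\geq(r_k/R)^2\log(1+R^2t^2)$, so $|g(t)|\leq(1+R^2t^2)^{-2c/R^2}$. It follows that $\int_\R|g(t)-e^{-t^2/2}|\,dt\ll R^2$. Thus the density of $Y$ is within $O(R^2)$ of the Gaussian density, and $\PP(Y>b)=\Phi(-b)+O(R^2b)$. This proves ii), as $R^2\leq\varepsilon$.

Now let $b>1$, so that $R\leq Rb\leq\varepsilon$. For $0\leq s\leq1/R$ we have
\[
\K(s)=s^2/2+O(R^2s^4),\qquad\K'(s)=s+O(R^2s^3),\qquad\K''(s)=1+O(R^2s^2).
\]
Choose $s$ with $\K'(s)=b$ and put $t=s\sqrt{\K''(s)}$. Both $s$ and $t$ are $b(1+O(\varepsilon^2))$. Under the measure $e^{sY-\K(s)}d\PP$, the variable $Y-b$ has variance $\K''(s)$ and is a sum of independent centred terms bounded by $2R$. The Berry--Esseen theorem and an integration by parts give
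\[
\PP(Y>b)=e^{\K(s)-sb}\big(e^{t^2/2}\Phi(-t)+O(R)\big).
\]
Here $e^{t^2/2}\Phi(-t)\asymp1/b$ and $\K(s)-sb+t^2/2\ll\varepsilon^2b^2$. Hence $\PP(Y>b)=\Phi(-t)\exp(O(\varepsilon b^2))$. We conclude because the derivative of $-\log\Phi(-u)$ is $\asymp u$ for $u\geq\frac14$.
\end{proof}

\subsection{A lower bound for all races}

In a general group the coefficients $\chi(C')-\chi(C)$ can have very different sizes, and Proposition \ref{Gauss} need not apply. We therefore tilt each character separately. Let $\sum^*$ denote a sum over the non-trivial real irreducible characters of $G$, and put
\[
S(L)=\sum\nolimits^*\frac1{v_\chi}.
\]

\begin{prop}\label{Low}
Assume $\GRH$ and $\LIP$. For all distinct classes $C,C'$ of $G$,
\[
-\log\delta(L/\Q,C,C')\leq\frac{S(L)}2+O\Big(1+\sqrt{S(L)}+\sum\nolimits^*v_\chi^{-3}\Big).
\]
\end{prop}

\begin{proof}
By \eqref{mu}, we have $X=\sum_{\chi\neq1}|\chi(C')-\chi(C)|(\nu_\chi+Y_\chi)$, with $\nu_\chi=\pm1$ for real $\chi$ and $\nu_\chi=0$ otherwise. For real $\chi$ let $\K_\chi(s)=\log\E e^{sY_\chi}$. Its derivative is odd and equals
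\[
\K_\chi'(s)=\sum_{\gamma>0}\frac2{|\rho|}\,\frac{I_1}{I_0}\Big(\frac{2s}{|\rho|}\Big).
\]
The function $I_1/I_0$ increases from $0$ to $1$ on $[0,\infty)$. By Lemma \ref{Var} iii), there is an absolute $s_0$ with $\K_\chi'(s_0)\geq1$. So we can choose $s_\chi\in[-s_0,s_0]$ with $\K'_\chi(s_\chi)=-\nu_\chi$. On this interval the arguments $2s/|\rho|$ are bounded, so
\[
|\K_\chi'(s)|\asymp v_\chi|s|,\qquad\K_\chi''(s)\ll v_\chi,\qquad\K_\chi'(s)=v_\chi s+O(v_\chi|s|^3).
\]
Hence $|s_\chi|\asymp1/v_\chi$, then $s_\chi=-\nu_\chi/v_\chi+O(v_\chi^{-3})$, and
\[
s_\chi\K_\chi'(s_\chi)-\K_\chi(s_\chi)=\frac1{2v_\chi}+O(v_\chi^{-3}).
\]
Put $Z=\sum^*(s_\chi Y_\chi-\K_\chi(s_\chi))$ and $d\PP'=e^Zd\PP$. Under $\PP'$ the angles are still independent. The variable $Z$ has mean $I=S(L)/2+O(\sum^*v_\chi^{-3})$ and variance $\sum^*s_\chi^2\K_\chi''(s_\chi)\ll S(L)$.

Under $\PP'$ the variable $X$ has mean $0$. Each angle has been tilted by a bounded parameter, so each $\cos\theta_\gamma$ still has variance $\gg1$. Expanding the fourth moment gives $\E'X^4\ll(\E'X^2)^2$. By H\"older's inequality, $\E'\max(X,0)=\frac12\E'|X|\gg(\E'X^2)^{1/2}$, and by Cauchy--Schwarz $\PP'(X>0)\geq c$ for an absolute $c>0$. By Chebyshev's inequality, there is an absolute $c'$ such that the event $\{X>0,\ Z\leq I+c'\sqrt{S(L)}\}$ has $\PP'$-measure at least $c/2$. Its $\PP$-measure is then at least $\frac c2\exp(-I-c'\sqrt{S(L)})$.
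\end{proof}

\section{Real characters of small conductor}\label{S3}

Our aim is to bound $S(L)$ in terms of $N$ alone. We need a crude count which is uniform in the degree of the characters, and a precise one in bounded degree.

\subsection{A count uniform in the degree}

Counting representations through Rankin--Selberg convolutions is a known method; see Duke and Kowalski \cite{DK} and, for Artin representations, Rouse and Thorne \cite{RT}. The use of Schur polynomials is borrowed from Brumley, Thorner and Zaman \cite{BTZ}.

\begin{lem}\label{Crude}
Assume $\GRH$. There is an absolute constant $c_0$ such that, if $d\geq1$ and $Q\geq(2d)^d$, at most $Q^{c_0d}$ characters $\chi\in\Irr(G)$ satisfy $\chi(1)\leq d$ and $A(\chi)\leq Q$.
\end{lem}

\begin{proof}
Let $\chi,\chi'$ be such characters, afforded by $V,V'$. Let $I_p$ be an inertia group at $p$, and let $\alpha_p$ be the multiset of eigenvalues of Frobenius on $V^{I_p}$. For a finite abelian group $\Pi$ whose $p$-part has type the partition $\pi_p$, put $a_\chi(\Pi)=\prod_ps_{\pi_p}(\alpha_p)$, where $s_\pi$ is the Schur polynomial. By Cauchy's identity,
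\[
D(s):=\sum_\Pi\frac{a_\chi(\Pi)\overline{a_{\chi'}(\Pi)}}{|\Pi|^s}=\prod_p\det\big(1-p^{-s}\mathrm{Frob}_p\mid V^{I_p}\otimes\overline{V'}{}^{I_p}\big)^{-1}.
\]
The codimension of $V^{I_p}\otimes\overline{V'}{}^{I_p}$ in $(V\otimes\overline{V'})^{I_p}$ is at most $d\codim V^{I_p}\leq d\ord_pA(\chi)$. So $D(s)$ is $L(s,\chi\overline{\chi'})$ times at most $d\log Q/\log2$ factors $1-\zeta p^{-s}$ with $|\zeta|=1$. For $\Re s\geq0$ their product is at most $Q^d$ in modulus.

Let $r=d^2+1$ and $P=Q^{cd}$, with $c$ a large absolute constant. Consider the inner products
\[
[\chi,\chi']=\sum_{|\Pi|<P}a_\chi(\Pi)\overline{a_{\chi'}(\Pi)}\Big(1-\frac{|\Pi|}P\Big)^r=\frac1{2\pi i}\int_{(2)}\frac{r!\,D(s)P^s\,ds}{s(s+1)\cdots(s+r)}.
\]
If $\chi\neq\chi'$, then $L(s,\chi\overline{\chi'})$ is entire, of degree at most $d^2$ and conductor at most $Q^{2d}$. By the functional equation and convexity it is at most $Q^{2d}(c_1(1+|s|))^{d^2}$ on $\Re s=\frac14$, with $c_1$ absolute. We move the contour to this line. Since $(2d)^{d^2}\leq Q^d$, we get $|[\chi,\chi']|\leq P^{1/4}Q^{O(d)}\leq P^{0.3}$.

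On the diagonal all terms are non-negative. We keep those for which $|\Pi|$ is a prime $p\nmid A(\chi)$ with $p\leq P/2r$. The prime number theorem for $L(s,\chi\overline\chi)$ under $\GRH$ \cite[Theorem 5.15]{IK} gives
\[
[\chi,\chi]\geq\frac12\sum_p|\chi(\mathrm{Frob}_p)|^2\gg\frac P{r\log P},
\]
so $[\chi,\chi]\geq P^{0.99}$.

Suppose that there are $k$ characters. After normalization we have $k$ unit vectors with mutual inner products at most $P^{-0.69}$. They lie in a space of dimension $R\ll P$, since there are $O(P)$ abelian groups of order less than $P$. Their Gram matrix $\Gamma$ has rank at most $R$, so
\[
k^2=(\operatorname{tr}\Gamma)^2\leq R\operatorname{tr}(\Gamma^2)\leq R(k+k^2P^{-1.38}).
\]
Hence $k\leq2R$.
\end{proof}

\subsection{Characters of bounded degree}

We use a theorem of P. M. Neumann \cite{Neu}, in the form of \cite[Theorem 2.4]{Ebe}. \emph{If a finite group $G$ has at least $c|G|$ conjugacy classes, it has a normal subgroup $H_0$, nilpotent of class at most $2$, such that $[G:H_0]$ and the order of the derived group $H_0'$ are bounded in terms of $c$.}

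\begin{lem}\label{Sharp}
Fix $d\geq1$ and $0<\varepsilon<1$. Unconditionally, the number of real irreducible characters of $G$ of degree $d$ with $A(\chi)\leq N^{(8-\varepsilon)/d^2}$ is $o(N)$ as $N\to\infty$, uniformly in $L$.
\end{lem}

\begin{proof}
Put $Q=N^{(8-\varepsilon)/d^2}$. Suppose that, along a sequence of fields with $N\to\infty$, the set $\T$ of these characters has at least $cN$ elements. In this proof, constants may depend on $c$ and $d$.

\emph{Step 1: reduction to few ramified primes.} For a normal subgroup $J$ of $G$, let $\T_J$ be the set of $\chi\in\T$ whose kernel contains $J$. Choose $J$ to maximize $|J|\,|\T_J|^2$. This maximum is at least $c^2N^2$, and $|J|\,|\T_J|\leq N$, so $|\T_J|\geq c^2N$.

Let $\Sigma$ be the set of primes ramified in $L^J$. For $p\in\Sigma$, the normal subgroup $J_p$ generated by $J$ and the inertia groups at $p$ has order at least $2|J|$. By maximality, $|\T_{J_p}|\leq|\T_J|/\sqrt2$. So $p$ divides $A(\chi)$ for at least a quarter of the $\chi\in\T_J$. Averaging $\log A(\chi)$ over $\T_J$ gives $\sum_{p\in\Sigma}\log p\leq4\log Q$, and hence $|\Sigma|=o(\log N)$. We replace $L,G,\T$ by $L^J,G/J,\T_J$, keeping the value of $N$.

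\emph{Step 2: reduction to twists of one representation.} Take $H_0$ from Neumann's theorem. For a character $\phi$ of the central subgroup $H_0'$ of $H_0$, let $Z_\phi=\{a\in H_0:\phi([a,H_0])=1\}$. If $H_0'$ acts by $\phi$ in an irreducible representation of $H_0$, then $Z_\phi$ is the subgroup acting by scalars, and its index is the square of the degree \cite[Theorem 2.31]{Isa}. Let $H_1$ be the intersection of those $Z_\phi$ which have index at most $d^2$ in $H_0$. It is a normal subgroup of $G$ of bounded index. Each $\chi\in\T$ restricts to a sum of linear characters of $H_1$.

By Clifford theory, $\chi=\Ind_H^G\theta$, where $H\supset H_1$ and $\theta$ is an irreducible representation in which $H_1$ acts by scalars. There are boundedly many choices for $H$, and for the equivalence class of the projective representation of $H/H_1$ defined by $\theta$. We pass to a subset of $\T$, still of size $\gg N$, on which both are fixed. Then
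\[
\chi=\Ind_H^G(\theta_0\otimes\lambda),
\]
where $\theta_0$ is fixed, of degree $e$, and $\lambda$ is a linear character of $H$ depending on $\chi$. If $e=1$ we take $\theta_0=1$. We view $\lambda$ as a Hecke character of $F=L^H$, a field of degree $d/e$. With $\f$ denoting conductors and $\Nm$ the norm,
\begin{equation}\label{cond}
A(\chi)=|d_F|^e\,\Nm\f(\theta_0\otimes\lambda)\leq Q.
\end{equation}

\emph{Step 3: counting the twists.} Let $U$ be the product of the local unit groups at the primes of $F$ above $\Sigma$. The narrow class number of $F$ is at most $|d_F|^{1/2}N^{o(1)}$, and it bounds the number of $\lambda$ with a given restriction to $U$. For fixed $j$, the index $[U:U^j]$ is $\exp(O_j(|\Sigma|))=N^{o(1)}$. Therefore
\begin{equation}\label{count}
N\ll|\T|\leq N^{o(1)}|d_F|^{1/2}\cdot\#\{\lambda^j|_U\}.
\end{equation}
Also, for each $a>0$, there are at most $Q^a(1-2^{-a})^{-d|\Sigma|}$ ideals of norm at most $Q$ supported above $\Sigma$. So there are $N^{o(1)}$ such ideals.

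Suppose that $d\geq3$. The conductor of $\lambda^e\det\theta_0$ divides $\f(\theta_0\otimes\lambda)$, so by \eqref{cond} it has norm at most $Q/|d_F|$. Hence $\lambda^e|_U$ takes at most $N^{o(1)}Q/|d_F|$ values. Then \eqref{count} gives $N\leq N^{8/9+o(1)}$, a contradiction.

Suppose that $d\leq2$. Since $\chi$ is real, $(\det\chi)^2=1$. If $F=\Q$, this determines $\lambda^{2d}$, and \eqref{count} gives $N\leq N^{o(1)}$, a contradiction. Otherwise $F$ is quadratic, $d=2$ and $e=1$. Then $\det\chi$ is the product of $\lambda|_{\IQ}$ and the quadratic character of $F$, so $\lambda^2$ is trivial on $\widehat\Z^\times$. Let $\f=\f(\lambda)$ and $\f\cap\Z=f\Z$ with $f>0$. Then $f^2\geq\Nm\f$, and $\lambda^2|_U$ factors through $(\OO_F/\f)^\times/(\Z/f\Z)^\times$. This group has order at most
\[
\Nm\f/\varphi(f)\leq N^{o(1)}(Q/|d_F|)^{1/2}.
\]
Summing over the $N^{o(1)}$ possible $\f$, we deduce from \eqref{count} that $N\leq N^{o(1)}Q^{1/2}=N^{1-\varepsilon/8+o(1)}$. This is again a contradiction.
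\end{proof}

\subsection{The sum of the inverse variances}

\begin{prop}\label{Sum}
Assume $\GRH$ and $\LIP$. As $N\to\infty$, uniformly in $L$,
\[
S(L)\leq\Big(\frac18+o(1)\Big)\frac N{\log N},\qquad\sum\nolimits^*v_\chi^{-3}=o\Big(\frac N{\log N}\Big).
\]
\end{prop}

\begin{proof}
We use Lemma \ref{Var} and the identity $\sum\chi(1)^2=N$ throughout. Put $d_0=(\log N)^{2/5}$. The characters of degree greater than $d_0$ contribute $\ll\sum_{\chi(1)>d_0}1/\chi(1)\leq N/d_0^3=o(N/\log N)$ to $S(L)$.

For each $d\leq d_0$ we apply Lemma \ref{Crude} with $Q=N^{1/(2c_0d)}$, which is allowed for large $N$. Apart from at most $d_0N^{1/2}$ exceptions, the characters of degree at most $d_0$ satisfy
\begin{equation}\label{vlow}
v_\chi\gg\frac{\log N}{\chi(1)}.
\end{equation}
The exceptions contribute $O(d_0N^{1/2})$ to both sums, and we discard them.

Fix $D\geq1$ and $0<\varepsilon<1$. By \eqref{vlow}, the characters with $D<\chi(1)\leq d_0$ contribute $O(N/(D\log N))$ to $S(L)$. By Lemma \ref{Sharp}, all but $o(N)$ of those of degree at most $D$ satisfy $v_\chi\geq(8-2\varepsilon)\log N/\chi(1)^2$. These contribute at most $N/((8-2\varepsilon)\log N)$, and the other $o(N)$ contribute $o(N/\log N)$ by \eqref{vlow}. Letting $D\to\infty$ and $\varepsilon\to0$ proves the first estimate. The second follows, since $v_\chi\gg d_0$ for every character that we have not discarded.
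\end{proof}

\section{Chebyshev's bias in dihedral and quaternion fields}\label{S4}

\subsection{Characters and root numbers}

In this section $L$ is a dihedral or quaternion field. The two groups have the same character table \cite[\S2.2]{Bai}. There are four real linear characters, and characters $\psi_j$ of degree $2$ for $1\leq j<M/2$. The latter vanish outside $\langle x\rangle$ and satisfy $\psi_j(x^k)=2\cos(2\pi jk/M)$.

The faithful irreducible characters are the $N/8$ characters $\psi_j$ with $j$ odd, and we reserve the letter $\psi$ for them. They are Galois conjugate, so they share a conductor $A$. They are symplectic in the quaternion case, and all other irreducible characters of either group are orthogonal. We have $\psi(-g)=-\psi(g)$, whereas $\chi(-g)=\chi(g)$ for the other irreducible $\chi$. Column orthogonality therefore gives
\begin{equation}\label{orth}
\sum_\psi\psi(g)\psi(h)=\frac{|Z_G(g)|}2\big(\one_{h\in C_g}-\one_{h\in C_{-g}}\big).
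\end{equation}
We call a class $C$ \emph{stable} if $C=-C$. The stable classes are $C_{x^{M/4}}$, $C_y$ and $C_{xy}$. The elements of the other classes have centralizers of order at least $N/2$.

We also have $A(\chi)\leq A$ for all $\chi\in\Irr(G)$. Indeed, a non-trivial subgroup of $G$ either contains $-1$, or is generated by a reflection of the dihedral group. In both cases the codimension of its invariants is largest for the faithful characters. We apply this to the ramification groups.

The next lemma is a direct consequence of work of Fr\"ohlich.

\begin{lem}\label{Roots}
Let $L$ be a quaternion field. If $A$ is a square, the $W(\psi)$ are all equal. Otherwise $n\geq4$, $A$ is twice a square, and $w=0$. In this case there is a class $C^+$ of elements of order $8$ such that $\psi(C^+)=\sqrt2\,W(\psi)$ for every $\psi$.
\end{lem}

\begin{proof}
Let $\chi$ be an Artin character of $\Q$ with trivial determinant. Fr\"ohlich's theorem \cite[Part II, \S7]{Mar} says that the Galois Gauss sum $\tau(\chi)=W(\overline\chi)\sqrt{A(\chi)}/W_\infty(\chi)$ satisfies $\tau(\chi^\omega)=\omega(\tau(\chi))$ for all $\omega\in\Gal(\overline\Q/\Q)$. Each $\psi$ has trivial determinant. Complex conjugation is $\pm1$ in $G$, so $W_\infty(\psi)=\pm1$ does not depend on $\psi$. Hence
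\[
W(\psi^\omega)=W(\psi)\,\omega(\sqrt A)/\sqrt A.
\]
This proves the first claim. It also shows that $\sqrt A$ lies in $\Q(\psi)=\Q(\cos(2\pi/M))$. This field is $\Q$ if $n=3$, and its only quadratic subfield is $\Q(\sqrt2)$ if $n\geq4$. So if $A$ is not a square, it is twice a square and $n\geq4$. For $g$ of order $8$ we have $\psi(g)=\pm\sqrt2$, and the displayed formula shows that $W(\psi)\psi(g)$ does not depend on $\psi$. Replacing $g$ by $-g$ if necessary, it equals $\sqrt2$. Finally $\sum_\psi\psi(g)=0$ by \eqref{orth}, so $w=0$.
\end{proof}

Note that $A$ is a square if $L$ is a tame quaternion field, since each ramified prime then has exponent $2$. When $w\neq0$ and $n\geq4$, we let $C^+$ be either class of elements of order $8$. In all cases the other class is $C^-=-C^+$.

\subsection{Moments and estimates on the bias}

Define $\mu_0(x^k)=1+(-1)^k$, and $\mu_0=0$ outside $\langle x\rangle$. Define the class function $\Delta$ by the following table, whose columns $C^\pm$ are omitted if $n=3$.
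\[
\begin{array}{c|c|c|c|c|c}
&C_1&C_{-1}&C^+&C^-&\text{other classes}\\\hline
\Delta&(1-w)/4&(1+w)/4&-(1-w^2)\sqrt2/8&(1-w^2)\sqrt2/8&0
\end{array}
\]

\begin{lem}\label{Mean}
Assume $\LIP$. Then $\mu=\mu_0+N\Delta$.
\end{lem}

\begin{proof}
In the dihedral group, $\mu=\sum_\chi\chi$ counts square roots, and so equals $\mu_0+\frac N2\one_{C_1}$. This is the claim for $w=-1$. The quaternion group has the same character table, so by \eqref{mu} we must subtract $\sum_\psi(1+W(\psi))\psi$ from this function. By \eqref{orth},
\[
\sum_\psi\psi=\frac N4(\one_{C_1}-\one_{C_{-1}}).
\]
This settles the cases $w=\pm1$. If $w=0$, then Lemma \ref{Roots} and \eqref{orth} also give
\[
\sum_\psi W(\psi)\psi=\frac1{\sqrt2}\sum_\psi\psi(C^+)\psi=\frac{N\sqrt2}8(\one_{C^+}-\one_{C^-}).\qedhere
\]
\end{proof}

Part iii) of Theorem \ref{A} follows from Lemma \ref{Sharp} with $d=2$, since $G$ has $N/8$ real characters of degree $2$ and conductor $A$. As $|d_L|\leq A^N$, Hermite's theorem then shows that only finitely many fields have $A$ below a given bound.

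\begin{thm}\label{All}
Assume $\GRH$ and $\LIP$. Let $C\neq C'$ be classes which are not both stable, and put
\[
\sigma^2=\sum_{\chi\in\Irr(G)}(\chi(C)-\chi(C'))^2\log A(\chi).
\]
Then $\frac N4\log A\leq\sigma^2\leq2N\log A$, and
\[
\delta(L/\Q,C,C')=\Phi\left(\frac{\mu(C')-\mu(C)}\sigma\Big(1+O\Big(\frac{\log\log A}{\log A}\Big)\Big)\right).
\]
\end{thm}

\begin{proof}
Let $g\in C$ and $h\in C'$, where we may assume that $C$ is not stable. By \eqref{orth}, $\sum_\psi\psi(g)^2\geq N/4$ and $\sum_\psi\psi(g)\psi(h)\leq0$. So $\sum_\psi(\psi(g)-\psi(h))^2\geq N/4$. On the other hand,
\[
\sum_{\chi\in\Irr(G)}(\chi(g)-\chi(h))^2=|Z_G(g)|+|Z_G(h)|\leq2N.
\]
This proves the bounds for $\sigma^2$.

The formula is trivial for finitely many fields, by the remark ending Section \ref{S1}, so we may assume that $A$ is large. By Lemma \ref{Var} ii), the variance of $X$ is $V=\sigma^2+O(N\log\log A)$. Its mean is $O(N)$ by Lemma \ref{Mean}. We apply Proposition \ref{Gauss} ii) with $R=16$, for which $\varepsilon\ll1/\log A$.
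\end{proof}

Suppose now that $C$ and $C'$ are both stable. If $n=3$, or if they are $C_y$ and $C_{xy}$, the mean is zero and $\delta=\frac12$. In the remaining cases the faithful characters vanish on both classes. So $X$ is the variable attached to the race between the central involution and a class of reflections in the dihedral field $L^{\{\pm1\}}$, and Theorem \ref{All} applies to that field.

\begin{proof}[Proof of Theorem \ref{A}]
It remains to prove i) and ii). In both races $C'=-C$, so only the $N/8$ faithful characters contribute to $\sigma^2$, and $\mu_0(C)=\mu_0(C')$. For $(C_1,C_{-1})$ we find $\sigma^2=2N\log A$ and mean $wN/2$. For $(C^+,C^-)$ we find $\sigma^2=N\log A$ and mean $(1-w^2)N\sqrt2/4$. The ratios of the mean to $\sigma$ are $w\beta$ and $(1-w^2)\beta$.
\end{proof}

\begin{cor}\label{Tri}
Assume $\GRH$ and $\LIP$. Consider a family of dihedral or quaternion fields with $\log A\ll n$. For large $n$ and all $C\neq C'$, the density $\delta=\delta(L/\Q,C,C')$ is as follows, with constants depending on the family.
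\[
\begin{array}{c|c}
\text{Condition on the classes}&\text{Estimate on }\delta\\\hline
\Delta(C)>\Delta(C')&-\log\delta\asymp2^n/n\\
\Delta(C)=\Delta(C'),\ \mu_0(C)>\mu_0(C')&\frac12-\delta\asymp(n2^n)^{-1/2}\\
\Delta(C)=\Delta(C'),\ \mu_0(C)=\mu_0(C')&\delta=\frac12
\end{array}
\]
The other cases follow by exchanging $C$ and $C'$.
\end{cor}

\begin{proof}
By Theorem \ref{A} iii), $\log A\asymp n$, both for $L$ and for $L^{\{\pm1\}}$. So $\sigma^2\asymp n2^n$ whenever we use Theorem \ref{All}. The mean is $\asymp-2^n$ in the first line, $-2$ in the second and $0$ in the third.
\end{proof}

The fields of \cite[\S4.3]{Bai} have $\log|d_L|\ll n2^n$, and $A^{N/4}\leq|d_L|$ by the conductor--discriminant formula. So the corollary applies to them. It decides the races left open in \cite[\S4.5]{Bai}, which all fall in the second line.

\subsection{Subextensions}

\begin{proof}[Proof of Theorem \ref{Ee}]
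Apply Theorem \ref{Model} to $H=\langle x^{2^{n-i}},y\rangle$, which has order $2^i$. The random part of $X$ is $4\sum_\psi Y_\psi$. It does not depend on $i$, and its support is $\R$. The central term of $\mu_H$ does not depend on $i$ either. Counting square roots in $H$, the mean of $X$ is $-2^{i-1}$ in the dihedral case, and $2^{i-1}-(1-w)2^{n-1}$ in the quaternion case. It is strictly monotonic in $i$, and so is $\PP(X>0)$.
\end{proof}

\begin{rmq}
For quaternion fields with $w=-1$, the direction in Theorem \ref{Ee} is opposite to the last inequality of the monotonicity theorem in \S4.5 of the arXiv version of \cite{Bai}. Our means agree with those of \cite[\S4.1]{Bai}, so that inequality should be reversed.
\end{rmq}

\section{Construction of the fields}\label{S5}

\subsection{Quaternion fields of small conductor}

For $w=\pm1$ we follow the method of Fr\"ohlich \cite[Chapter V]{Fro}, which is also used in \cite[\S4.3]{Bai}. We give the details because we need a wild variant, and because the same characters serve for Theorem \ref{D}.

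Let $k$ be $\Q(\sqrt5)$ or $\Q(\sqrt2)$, with ring of integers $\OO$, conjugation $a\mapsto a'$ and quadratic idele class character $\kappa$. Let $u$ be $(1+\sqrt5)/2$ or $1+\sqrt2$ respectively. Then $u$ is a fundamental unit, $uu'=-1$, and the class number is $1$. So a Hecke character $\lambda$ of $k$ of finite order is the same as a character of finite order of $\widehat\OO^\times\times(k\otimes\R)^\times$ which is trivial on $-1$ and $u$.

We have $\lambda|_{\IQ}=\kappa$ as soon as this holds on $\widehat\Z^\times$. In that case the conjugate of $\lambda$ is $\lambda^{-1}$, and $\Ind_k^\Q\lambda$ has determinant $1$. If moreover $\lambda$ has order $M=2^{n-1}\geq4$, the image of $\Ind_k^\Q\lambda$ is $\HH_{2^n}$, because $-1$ is the only involution of $\mathrm{SL}_2(\C)$. This gives a quaternion field with $A=d_k\,\Nm\f(\lambda)$.

\begin{lem}\label{Primes}
Assume $\GRH$. Let $M\geq4$ be a power of $2$, with $M\geq8$ if $k=\Q(\sqrt2)$. Let $s=\pm1$ and $z^M=1$. There are a prime $\ell\ll(M\log M)^4$ which splits in $k$, a prime $\mathfrak l$ above $\ell$, and a character $\alpha$ of $(\OO/\mathfrak l)^\times$ of order $M$, such that $\alpha(-1)=s$ and $\alpha(u)=z$.
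\end{lem}

\begin{proof}
Let $\zeta$ be a primitive $2M$-th root of unity. Put $E_0=k(\zeta^2)$ and $E=k(\zeta,u^{1/M})$. The field $E$ is Galois over $\Q$ since $u'=-1/u$, and $[k(\zeta):E_0]=2$. The field $k(\sqrt u)$ has both real and complex places, so it is not contained in the abelian field $k(\zeta)$. Hence $[E:k(\zeta)]=M$ by Kummer theory. So there is $g\in\Gal(E/E_0)$ with $g\zeta=s\zeta$ and $gu^{1/M}=zu^{1/M}$.

The field $E$ has degree at most $2M^2$ and is unramified outside $2$ and $5$. So $\log|d_E|\ll M^2\log M$ by \cite[Proposition 6]{Ser}. The effective Chebotarev theorem \cite[Th\'eor\`eme 4]{Ser} gives an unramified prime $\ell\ll(M\log M)^4$, and a prime of $E$ above it with Frobenius $g$. Then $\ell$ splits completely in $E_0$, and we take for $\alpha$ the $M$-th power residue symbol at the prime of $E_0$ below.
\end{proof}

Identify both completions of $k$ at $\ell$ with $\Q_\ell$, and define $\xi_\alpha(a)=\alpha(a_{\mathfrak l}/a_{\mathfrak l'})$ on $\widehat\OO^\times$. This character is trivial on $\widehat\Z^\times$, and $\xi_\alpha(u)=\alpha(-u^2)=sz^2$. For $k=\Q(\sqrt5)$ we also define
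\[
\lambda_0(a)=\Big(\frac a{\sqrt5}\Big)\sgn(a_\infty)\sgn(a_{\infty'}).
\]
Since $u\equiv3\bmod\sqrt5$, this is a Hecke character, and $\lambda_0|_{\IQ}=\kappa$.

\begin{lem}\label{Sign}
Let $\xi$ be a Hecke character of $k=\Q(\sqrt5)$ of finite order which is trivial on $\IQ$ and at the infinite places, and is ramified only at split primes. Then
\[
W(\Ind_k^\Q\lambda_0\xi)=\prod_{p\text{ split}}\xi_\p(-1),
\]
where $\p$ is either prime above $p$.
\end{lem}

\begin{proof}
Put $\lambda=\lambda_0\xi$. The induced representation has determinant $1$. Its local root number is $1$ at unramified primes, and is $\nu(-1)$ at any place where it has the form $\nu\oplus\nu^{-1}$ \cite{Tat}. At a split prime this gives $\xi_\p(-1)$. At infinity $\nu=\sgn$, which gives $-1$.

At $5$, the local component of $\lambda$ is quadratic on the units. Its value at $\sqrt5$ has square $\kappa_5(5)=1$, because $-5$ and $-1$ are local norms. So this component is quadratic, and therefore equal to its conjugate. The local representation is thus $\nu\oplus\nu\kappa_5$ with $\nu^2=\kappa_5$. Hence $\nu(-1)=\kappa_5(\sqrt{-1})=(\frac25)=-1$. The signs at $5$ and at infinity cancel.
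\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $w=\pm1$, take $k=\Q(\sqrt5)$, and take $(s,z)=(1,1)$ or $(-1,i)$ in Lemma \ref{Primes} so that $s=w$. Then $sz^2=1$, so $\xi_\alpha$ is a Hecke character, and $\lambda_0\xi_\alpha$ has order $M$. The resulting quaternion field is ramified only at $5$ and $\ell$, hence tamely, and $A=25\ell^2$. Its root numbers equal $\alpha(-1)=w$ by Lemmas \ref{Sign} and \ref{Roots}.

For $w=0$, take $k=\Q(\sqrt2)$. The group $(\OO/8\OO)^\times$ has order $32$, and $u^4\equiv1+4\sqrt2\bmod8$. So it is the direct product of $(\Z/8\Z)^\times$ and the cyclic group $\langle u\rangle$ of order $8$. Let $\lambda_1$ be its character which equals $(\frac2\cdot)$ on the first factor and has $\lambda_1(u)=e^{2\pi i/8}$. Since $\lambda_1(1+4\sqrt2)=-1$, its conductor is $8\OO$. As $M\geq16$, we may take $(s,z)=(1,e^{-2\pi i/16})$. Then $\lambda=\lambda_1\xi_\alpha$ is trivial on $-1$ and $u$, has order $M$, and agrees with $\kappa$ on $\widehat\Z^\times$. The resulting quaternion field has $A=8\,\Nm(8\ell\OO)=2^9\ell^2$. This is not a square, so $w=0$.

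In all cases $N^{2-o(1)}\leq A\leq N^{8+o(1)}$. By Theorem \ref{A}, each of the three densities is $\exp(-(1+o(1))N/(16\log A))$, which gives the bounds for $c_n$.
\end{proof}

\subsection{The extremal races}

Class fields of quadratic fields already appear as a source of extreme biases in \cite{FJ1}. We use ring class fields whose degree is about the square root of the discriminant of the order.

In both constructions below, $G$ has an abelian subgroup $G_0$ of index $2$, and an element $y\notin G_0$ acting on $G_0$ by inversion. All irreducible characters are real, of degree at most $2$ and of conductor at most $N^{2+o(1)}$. The number $t$ of elements of $G_0$ with square $1$ is $N^{o(1)}$. Under these conditions,
\[
\sum_\chi(\chi(1)-\chi(y))^2=N+|Z_G(y)|=N+2t.
\]
By Lemma \ref{Var}, the variance $V$ of the race between $C_1$ and $C_y$ satisfies
\begin{equation}\label{Vext}
N\ll V\leq(2+o(1))N\log N.
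\end{equation}
If in addition $\mu(1)-\mu(y)\geq N/2$, Proposition \ref{Gauss} i) gives
\begin{equation}\label{Up}
\delta(L/\Q,C_1,C_y)\leq\exp\left(-\Big(\frac1{16}-o(1)\Big)\frac N{\log N}\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Cc}]
Propositions \ref{Low} and \ref{Sum} give the lower bound for fields of large degree $N$, uniformly in the field and the classes. Fields of bounded degree have $\delta\gg1$, by Proposition \ref{Low} and Lemma \ref{Var} i). Since $N/\log N$ increases, the bound holds for all fields of degree at most $N$.

For the upper bound, let $L$ be the ring class field of $\Z[fi]$, where $f=2^a3^b$ with $a\geq2$ and $b\geq1$. We use the standard facts in \cite[\S\S3, 7, 9]{Cox}. The group $G$ is generalized dihedral of order $N=4f/3$, and $t\ll1$ by genus theory. Its irreducible characters are orthogonal, of conductor at most $4f^2$. So $\mu(1)=N/2+t$ and $\mu(y)=0$, and \eqref{Up} holds. Since $\log3/\log2$ is irrational, the ratios of consecutive degrees in this family tend to $1$. This proves the upper bound for all $N$.

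If we take $f=2^n$ instead, the class group has order $2^{n-1}$, and it is cyclic because there are two genera. So $L$ is a dihedral field of degree $2^n$ which satisfies \eqref{Up}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $k=\Q(\sqrt5)$. The construction in the proof of Theorem \ref{B}, with $M=4$, gives fixed characters $\lambda^\pm=\lambda_0\xi_{\alpha^\pm}$ of order $4$, attached to primes $\ell^\pm$, with $\alpha^\pm(-1)=\pm1$.

Let $f=u^q+u'^q=u^q-u^{-q}$ be the $q$-th Lucas number. Then $u^{2q}\equiv1\bmod f$. Since $u^2-1=u$ is a unit, $u^2$ has order exactly $q$ modulo each prime of $k$ dividing $f$. So $f$ is prime to $10\ell^+\ell^-$ for large $q$. Moreover $f^2+4=(u^q-u'^q)^2$ is five times a square, so every prime dividing $f$ splits in $k$. Let
\[
\Gamma=(\OO/f\OO)^\times/\langle(\Z/f\Z)^\times,u\rangle.
\]
This is a quotient of a group isomorphic to $(\Z/f\Z)^\times$ by a subgroup of order at most $2q\ll\log f$. So $|\Gamma|=f^{1-o(1)}$, and $\Gamma$ has $f^{o(1)}$ elements of order at most $2$. The characters $\xi$ of $\Gamma$ are Hecke characters as in Lemma \ref{Sign}.

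Let $p^a$ exactly divide $f$, with $p\OO=\p\p'$. The residues of $u^q$ modulo $\p^a$ and $\p'^a$ have square $1$, and their product is $(uu')^q=-1$. So one of them is $-1$ and the other is $1$. Therefore $\prod_{p\mid f}\xi_\p(-1)=\xi(u^q)=1$, and Lemma \ref{Sign} gives
\begin{equation}\label{signs}
W(\Ind_k^\Q\lambda^\pm\xi)=\pm1\qquad\text{for all }\xi\in\widehat\Gamma.
\end{equation}

Let $L_q^\pm$ be the abelian extension of $k$ with character group $\langle\lambda^\pm\rangle\times\widehat\Gamma$. The product is direct because $(\lambda^\pm)^2$ is ramified at $\ell^\pm$. Conjugation inverts this character group. So $L_q^\pm/\Q$ is Galois of degree $N=8|\Gamma|$, and any $y$ outside $G_0=\Gal(L_q^\pm/k)\simeq\Z/4\Z\times\Gamma$ inverts $G_0$. The element $y^2$ is the transfer of $y$, and the transfer is dual to the restriction of Hecke characters to $\IQ$. Thus $\lambda^\pm(y^2)=-1$ and $\xi(y^2)=1$, which means that $y^2$ is the involution of the factor $\Z/4\Z$. The two Galois groups are therefore the same group $G_q$, and $t=N^{o(1)}$.

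As $y^2\in G_0^2$, the linear characters of $G_q$ are real. The other irreducible characters are induced from $G_0$, and they are real too. All conductors are at most $25(\ell^\pm f)^2=N^{2+o(1)}$. The symplectic characters are those of degree $2$ with trivial determinant, namely the $N/8$ characters in \eqref{signs}. This proves i).

The element $y$ is not a square and the symplectic characters vanish on it, so $\mu(y)=0$. The identity has $t$ square roots. Under $\LIP$, we thus have
\[
\mu(1)=t\quad\text{for }L_q^+,\qquad\mu(1)=t+2\cdot2\cdot\frac N8=t+\frac N2\quad\text{for }L_q^-.
\]
For $L_q^+$, Proposition \ref{Gauss} ii) and \eqref{Vext} give $\frac12-\delta\sim t/\sqrt{2\pi V}=N^{-1/2+o(1)}$. For $L_q^-$, the upper bound is \eqref{Up}, and the matching lower bound follows from Propositions \ref{Low} and \ref{Sum}.
\end{proof}

\end{document}
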